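\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{AbundCon}{Abundance Conjecture}
\newtheorem*{SemCon}{Semiampleness Conjecture}
\newtheorem*{GenNonvanCon}{Generalised Nonvanishing Conjecture}
\newtheorem*{GenAbundCon}{Generalised Abundance Conjecture}
\newtheorem*{claim}{Claim}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PS}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
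\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{From Abundance to Generalised Abundance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the termination of flips and the Abundance Conjecture imply the Generalised Nonvanishing and Generalised Abundance Conjectures of Lazi\'c and Peternell. The Semiampleness Conjecture on Calabi-Yau pairs is not assumed, and is obtained as a special case.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the two main theorems of Lazi\'c and Peternell in \cite{LP}, which link the \emph{Abundance Conjecture} to the \emph{Semiampleness Conjecture} for nef divisors on Calabi-Yau pairs.

\medskip

Here are the two conjectures. All varieties are complex and projective.

\begin{AbundCon}
For a klt pair $(X,\Delta)$, the divisor $K_X+\Delta$ is semiample whenever it is nef.
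\end{AbundCon}

\begin{SemCon}
On a klt pair $(X,\Delta)$ with $K_X+\Delta\equiv0$, the numerical class of each nef Cartier divisor contains a semiample $\Q$-divisor.
\end{SemCon}

The first has been known on threefolds since the 1990s, see \cite{Kol92,KMM94}, and the recent preprints \cite{Ope26a,HJL26} treat it in all dimensions. The second was open on threefolds when \cite{LP} was written. Lazi\'c and Peternell proposed to study both through divisors of the form $K_X+\Delta+L$, where $(X,\Delta)$ is klt, $K_X+\Delta$ is pseudoeffective and $L$ is a nef $\Q$-divisor. In this setting they made the following predictions.

\begin{GenNonvanCon}
The effective cone contains the class of $K_X+\Delta+tL$ for each $t\geq0$.
\end{GenNonvanCon}

\begin{GenAbundCon}
When $K_X+\Delta+L$ is nef, its numerical class contains a semiample $\Q$-divisor.
\end{GenAbundCon}

Theorems A and B of \cite{LP} assert that in dimension $n$ these statements follow from the termination of flips and the Abundance Conjecture in dimensions at most $n$:
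\begin{enumerate}
\item[(i)] with no further hypothesis, if $\nu(X,K_X+\Delta)>0$;
\item[(ii)] together with the Semiampleness Conjecture, if $\nu(X,K_X+\Delta)=0$.
\end{enumerate}
Here $\nu$ is the numerical dimension, and we always refer to the arXiv version of \cite{LP} from August 2018.

Part (i) needs a comment. Apply it to the product of a Calabi-Yau pair of dimension $n-1$ with a curve of genus two, and restrict to a fibre: the outcome is the Semiampleness Conjecture in dimension $n-1$. Hence \emph{any proof of \textup{(i)} has to deduce the Semiampleness Conjecture from termination and abundance}. The argument in \cite{LP} does not do this. In Step 4 of the proof of \cite[Lemma 5.2]{LP}, Generalised Nonvanishing is used on the fibres of an Iitaka fibration, which are Calabi-Yau pairs. So that argument gives (i) only if the Semiampleness Conjecture is granted in dimensions below $n$, which is harmless for $n\leq3$. To our knowledge, the only earlier treatment which covers (i) as stated is the work of OpenAI \cite{Ope26b}. There, Generalised Abundance is derived from log abundance and the Minimal Model Program (MMP) for generalised pairs, by combining the reductions of \cite{LP} with an argument in positive characteristic.

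\medskip

\noindent{\sc The content of the paper.}
We prove (i) and (ii) at once, without the Semiampleness Conjecture. Our only hypothesis is:
\begin{enumerate}
\item[$(\mathrm H_n)$] in dimensions at most $n$, klt flips terminate and the Abundance Conjecture holds.
\end{enumerate}

\begin{thmA}\label{thm:A}
Assume $(\mathrm H_n)$. Consider an $n$-dimensional klt pair $(X,\Delta)$ with $K_X+\Delta$ pseudoeffective, and a nef $\Q$-divisor $L$ on $X$. Then the effective cone of $X$ contains the class of $K_X+\Delta+tL$ for each $t\geq0$.
\end{thmA}

\begin{thmA}\label{thm:B}
In the situation of Theorem \ref{thm:A}, suppose that $K_X+\Delta+L$ is nef. Then it is numerically equivalent to a semiample $\Q$-divisor.
\end{thmA}

Both are deduced from the following special case. The nef dimension is recalled in \S\ref{subsec:nefred}.

\begin{thmA}\label{thm:C}
In the situation of Theorem \ref{thm:A}, suppose that $K_X+\Delta+L$ is nef and has maximal nef dimension. Then it is big.
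\end{thmA}

Since $(\mathrm H_3)$ holds by \cite{Kol92,KMM94}, we obtain a proof of the next result which relies on the published literature alone.

\begin{corA}
The Generalised Nonvanishing, Generalised Abundance and Semiampleness Conjectures hold in dimensions at most three.
\end{corA}

\noindent{\sc Comments on the proof.}
The passage from Theorem \ref{thm:C} to Theorems \ref{thm:A} and \ref{thm:B} occupies Sections \ref{sec:descent} and \ref{sec:main}. As in \cite{LP}, it is an induction which uses the nef reduction and Ambro's canonical bundle formula. We change the inductive statement: on a resolution, $K_X+\Delta+tL$ is numerically the sum of a semiample divisor and a \emph{fixed} effective divisor for all $t\gg0$. It follows that $K_X+\Delta+L$ is numerically proportional to the log canonical divisor of a klt pair. Nakayama-Zariski decompositions, Lehmann's descent theorem and the results on relative good models in \cite{LP} are then no longer needed.

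For Theorem \ref{thm:C}, suppose that $L$ has maximal nef dimension and is not big. The general strategy is due to OpenAI \cite[Sections 7--9]{Ope26a}, \cite{Ope26b}. One takes an ample class of bounded volume which dominates a large multiple of $L$, and estimates jets on a $\PS^1$-bundle over $X\times X$ in two ways. The first estimate comes from a determinant which vanishes along the diagonal. The second produces subvarieties of small degree by the method of Ein, K\"uchle and Lazarsfeld \cite{EKL95} and subadjunction. The idea of controlling these subvarieties by the theorem of Birkar and Zhang is from \cite{Ope26b}. For $L=K_X$, determinants of ordinary jets have replaced the Frobenius morphism in the work of Hu, Ji and Liu \cite{HJL26} and in the work of Cao and P\u{a}un described there; see also \cite{Jet26}.

Our simplification comes from a different choice of the bundle. Let $L_1$ and $L_2$ be the two pullbacks of $L$ to $X\times X$. The bundle in \cite{Ope26a,HJL26} is $\PS\big(\OO(L_1)\oplus\OO(L_2)\big)$, and its subvarieties of small degree are excluded by a study of multisections and of correspondences between covers of $X$. Such correspondences have to be dealt with in \cite{Ope26b} as well. We use instead
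$$\PS\big(\OO\oplus\OO(L_1+L_2)\big).$$
This has two effects. First, exchanging the factors fixes every point over the diagonal, so a Wronskian of invariant sections vanishes there to high order for reasons of parity. Second, $L_1+L_2$ is nef, whereas $L_1-L_2$ is not. Therefore a subvariety of small degree, cut with the section at infinity, yields at once an effective divisor $T$ of small degree on $X$ such that $T-L$ is pseudoeffective. Abundance for $K_X+\delta T$ finishes the proof, and no analysis of correspondences is required.

\medskip

\noindent{\sc Final remarks.}
Apart from standard facts, we use the four published theorems stated in Section \ref{sec:prelim}. No result of \cite{LP} or of the preprints above is used. A reader who is willing to assume the Semiampleness Conjecture, as the argument in \cite{LP} does, may replace all of Sections \ref{sec:seshadri} and \ref{sec:big} by Remark \ref{rem:conditional}, and does not need Theorems \ref{thm:subadj} and \ref{thm:BZ}.

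\section{Preliminaries}\label{sec:prelim}

Varieties and curves are irreducible. Varieties are normal unless they arise as subvarieties or we say otherwise. A \emph{fibration} is a surjective morphism with connected fibres. Boundaries of pairs are effective $\Q$-divisors, and \cite{KM98} is our reference for the MMP. A Weil $\Q$-divisor is \emph{$\Q$-effective} if it is $\Q$-linearly equivalent to an effective one. Following \cite{LP}, a $\Q$-divisor is \emph{num-semiample} if its numerical class contains a semiample $\Q$-divisor. We often omit pullbacks from the notation.

\subsection{Models}\label{subsec:models}

Klt pairs admit flips and small $\Q$-factorialisations \cite[Corollaries 1.4.1 and 1.4.3]{BCHM}. Let $(X,\Delta)\dashrightarrow(X',\Delta')$ be a finite sequence of steps of the MMP of a $\Q$-factorial klt pair. Its inverse is an open embedding away from a closed set of codimension at least two in $X'$. On a common resolution $(p,p')\colon W\to X\times X'$ we have
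\begin{equation}\label{eq:mmp}
p^*(K_X+\Delta)=p'^*(K_{X'}+\Delta')+F\quad\text{with }F\geq0.
\end{equation}
If $(\mathrm H_n)$ holds, $\dim X\leq n$ and $K_X+\Delta$ is pseudoeffective, then the MMP ends with a \emph{good model}, on which $K_{X'}+\Delta'$ is semiample. In particular $K_X+\Delta$ is $\Q$-effective, and this remains true if $X$ is not $\Q$-factorial.

The next lemma goes back to \cite{BH14,BZ16}; compare \cite[Proposition 4.1]{LP}.

\begin{lem}\label{lem:trivialMMP}
Assume $(\mathrm H_n)$. Let $(X,\Delta)$ be a $\Q$-factorial klt pair of dimension $n$ with $K_X+\Delta$ pseudoeffective, let $L$ be a nef Cartier divisor, and set $m=2n+1$. After finitely many steps of a $(K_X+\Delta)$-MMP, all of them $L$-trivial, we reach a pair $(X',\Delta')$ on which the transform $L'$ of $L$ is nef and Cartier and $K_{X'}+\Delta'+mL'$ is nef. The pullbacks of $L$ and $L'$ to a common resolution agree.
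\end{lem}

\begin{proof}
Suppose that $K_X+\Delta+mL$ is not nef. By the Cone theorem \cite[Theorem 3.7]{KM98} it is negative on an extremal ray spanned by a curve $C$ with $-2n\leq(K_X+\Delta)\cdot C<0$. Then the nonnegative integer $L\cdot C$ must be zero. The contraction of the ray is birational, and by the same theorem $L$ is the pullback of a nef Cartier divisor on its target. Perform the divisorial contraction or the flip, and repeat. The process stops by $(\mathrm H_n)$.
\end{proof}

\subsection{Nef reduction}\label{subsec:nefred}

A nef $\Q$-divisor $L$ on $X$ has \emph{maximal nef dimension} if all curves $C$ with $L\cdot C=0$ lie in a countable union $\Sigma$ of proper closed subsets of $X$. This property can be checked after a birational pullback. It passes to $\varphi^*L$ whenever $\varphi\colon U\to X$ is generically finite onto its image and $\varphi(U)\not\subseteq\Sigma$.

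\begin{thm}[{\cite[Theorem 2.1]{BCE+}}]\label{thm:nefred}
Let $L$ be a nef $\Q$-divisor on $X$ which does not have maximal nef dimension. Then there is a dominant rational map $X\dashrightarrow Z$ with $\dim Z<\dim X$ which restricts to a proper morphism with connected fibres between dense open subsets, and $L$ is numerically trivial on these fibres.
\end{thm}

We use two more facts about curves. If $X$ is not uniruled, then its rational curves lie in a countable union of proper closed subsets. A pseudoeffective $\Q$-Cartier divisor $D$ is nonnegative on every curve through a very general point: take the point outside effective representatives of the divisors $D+\frac1iA$, where $A$ is ample and $i=1,2,\dots$

\subsection{Adjunction and effective birationality}

\begin{thm}[{\cite[Theorem 0.2]{Amb05}}]\label{thm:ambro}
Let $(X,\Delta)$ be a klt pair and let $h\colon X\to T$ be a fibration such that $K_X+\Delta$ is $\Q$-linearly equivalent to the pullback of a $\Q$-Cartier divisor on $T$. Then $K_X+\Delta\sim_\Q h^*(K_T+\Delta_T)$ for some klt pair $(T,\Delta_T)$.
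\end{thm}

The following is a form of Kawamata's subadjunction.

\begin{thm}[{\cite[Theorem 1.2]{FH23}}]\label{thm:subadj}
Let $V$ be a log canonical centre of a pair $(Y,\Gamma)$; that is, the pair is log canonical at the generic point of $V$, and $V$ is the centre of a divisor with discrepancy $-1$. On the normalisation $\overline V$ of $V$ we have
$$(K_Y+\Gamma)|_{\overline V}\sim_\Q K_{\overline V}+G+J,$$
where $G$ is an effective $\Q$-divisor and $J$ is the pushforward of a nef $\Q$-divisor on a resolution of $\overline V$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{BZ16}}]\label{thm:BZ}
For each $n$ there is a positive integer $\mu$ with the following property. If $U$ is smooth of dimension at most $n$ and $L$ is a nef Cartier divisor such that $K_U+L$ is big, then $|\mu(K_U+L)|$ defines a birational map.
\end{thm}

Recall also that a smooth variety which is not uniruled has pseudoeffective canonical class \cite[Corollary 0.3]{BDPP}.

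\subsection{Seshadri constants}

We refer to \cite[\S5.1]{Laz04}. For an ample $\Q$-divisor $M$ and a smooth point $y$, the Seshadri constant $\varepsilon(M,y)$ is the infimum of $M\cdot C/\mult_yC$ over the curves $C\ni y$. Equivalently, it is the largest $\varepsilon$ such that $M-\varepsilon E$ is nef on the blowup at $y$, where $E$ is the exceptional divisor. For each subvariety $V\ni y$ of dimension $d$ we have
\begin{equation}\label{eq:seshadri}
M^d\cdot V\geq\varepsilon(M,y)^d\mult_yV.
\end{equation}
The Seshadri constant has the same value at all very general points, and we denote this value by $\varepsilon(M)$.

\section{Descent of nef divisors}\label{sec:descent}

The result of this section is \cite[Lemma 3.1]{LP}, where it is deduced from \cite{Nak04,Leh15}. We prove it directly from the Hodge index theorem in the following form. Let $A$ be ample and let $P$ be $\Q$-Cartier on a possibly non-normal variety of dimension $r\geq2$. If $P\cdot A^{r-1}=0$, then $P^2\cdot A^{r-2}\leq0$, with equality only if $P\equiv0$; see \cite[Theorem 9.6.3]{Kle05} for the case of equality.

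\begin{lem}\label{lem:descent}
Let $f\colon X\to Z$ be a fibration with $\dim Z<\dim X$, and let $L$ be a nef $\Q$-divisor on $X$ which is numerically trivial on the general fibres. Then there are resolutions $\pi\colon W\to X$ and $Z'\to Z$ such that $f$ induces a morphism $g\colon W\to Z'$ and $\pi^*L\equiv g^*L'$ for a nef $\Q$-divisor $L'$ on $Z'$.
\end{lem}

\begin{proof}
We may assume that $\dim Z>0$. Set $n=\dim X$ and $e=n-\dim Z$. By flattening \cite[Th\'eor\`eme I.5.2.2]{RG71} there is a resolution $Z'\to Z$ such that the main component $X'$ of $X\times_ZZ'$, which need not be normal, is flat over $Z'$. Let $f'\colon X'\to Z'$ be the projection. Over a dense open set $Z^\circ\subseteq Z'$ its fibres $F$ are integral and satisfy $L|_F\equiv0$. Fix an ample divisor $A$ on $X'$ and set
$$L':=\frac{f'_*(L\cdot A^e)}{A^e\cdot F},\qquad P:=L-f'^*L'.$$

We first show that $P\cdot C=0$ for each curve $C$ which meets $f'^{-1}(Z^\circ)$. Choose a curve $\Gamma\subseteq Z'$ containing $f'(C)$. By flatness, $X_\Gamma:=f'^{-1}(\Gamma)$ is integral of dimension $e+1$. The restriction of $f'^*L'$ to $X_\Gamma$ is numerically equivalent to $(L'\cdot\Gamma)F$, where $F$ is a general fibre over $\Gamma$. Hence the projection formula gives
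$$P\cdot A^e\cdot X_\Gamma=0\quad\text{and}\quad P^2\cdot A^{e-1}\cdot X_\Gamma=L^2\cdot A^{e-1}\cdot X_\Gamma\geq0.$$
By the Hodge index theorem $P|_{X_\Gamma}\equiv0$, so $P\cdot C=0$.

For small rational $\delta\geq0$, a multiple of the class $(A+\delta P)\cdot A^{n-2}$ is represented by a general complete intersection curve, and this curve meets $f'^{-1}(Z^\circ)$. Thus $P\cdot A^{n-1}=P^2\cdot A^{n-2}=0$, and $P\equiv0$ by the Hodge index theorem again. The divisor $L'$ is nef because its pullback is, and any resolution $W$ of $X'$ has the required properties.
\end{proof}

\section{Two lemmas on Seshadri constants}\label{sec:seshadri}

The hypothesis $(\mathrm H_n)$ is not used in this section.

\subsection{Subvarieties of small degree}

The first lemma combines the differentiation argument of \cite{EKL95} with subadjunction. It is a variant of the results on moving base components in \cite[Section 7]{Ope26a} and \cite[Proposition 5.5]{HJL26}.

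\begin{lem}\label{lem:small}
Let $Y$ be a variety of dimension $N$ with $K_Y$ $\Q$-Cartier, and let $M$ be an ample $\Q$-divisor such that $M-K_Y$ is big. Let $c$ be a positive integer with
$$\varepsilon(M)<c\quad\text{and}\quad M^N>(cN)^N.$$
Then a general point of $Y$ lies on a subvariety $V$ of dimension $0<d<N$, with normalisation $\overline V$, such that
$$M^d\cdot V\leq M^N/c\quad\text{and}\quad NM|_{\overline V}-K_{\overline V}\ \text{ is $\Q$-effective}.$$
\end{lem}

\begin{proof}
\emph{Step 1.}
Fix a sufficiently large and divisible integer $k>N$ and set $h=ck$. For $1\leq i\leq N$ and a smooth point $y$, let $E_i(y)\subseteq H^0(Y,kM)$ be the space of sections which vanish to order at least $ih$ at $y$. It is nonzero since $M^N>(cN)^N$. Over a smooth dense affine open set $Y^\circ$ these spaces form vector bundles $E_i$. We regard a section of $E_i$ as a section $f(y,z)$ on $Y^\circ\times Y$ of the pullback of $\OO_Y(kM)$ from the second factor; it vanishes to order at least $ih$ along the diagonal. Let $Z_i$ be the common zero set of all sections of $E_i$, so that
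$$Z_1\subseteq\dots\subseteq Z_N\subsetneq Y^\circ\times Y.$$

A very general point $y$ lies on a curve $C$ with $M\cdot C<c\mult_yC$, and every element of $E_1(y)$ vanishes on $C$. Hence some irreducible component $\mathcal V_1$ of $Z_1$ strictly contains the diagonal. Extend it to a chain $\mathcal V_1\subseteq\dots\subseteq\mathcal V_N$, where $\mathcal V_i$ is a component of $Z_i$. The dimensions lie between $N+1$ and $2N-1$, so $\mathcal V_i=\mathcal V_{i+1}=:\mathcal V$ for some $i$.

Let $f$ be a section of $E_{i+1}$. Its derivatives with respect to $y$ of order at most $h$ are local sections of $E_i$, hence they vanish on $\mathcal V$. Since $\mathcal V$ dominates the second factor, the $y$-directions span the normal space of $\mathcal V$ at a general point. By Taylor's formula, $f$ vanishes to order greater than $h$ along $\mathcal V$.

Now let $y$ be general, and let $V\ni y$ be a component of the fibre of $\mathcal V$ over $y$. Its dimension $d$ satisfies $0<d<N$. It is a component of the base locus of the linear system $\Lambda\subseteq|kM|$ given by $E_{i+1}(y)$, and each member of $\Lambda$ has multiplicity greater than $h$ along $V$. Note that $Y$ is smooth at the generic point of $V$.

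\medskip

\emph{Step 2.}
Starting from the cycle $Y$, intersect $N-d$ times with a general member of $\Lambda$, and discard each time the components which do not contain $V$. These intersections are proper, because no subvariety strictly containing $V$ lies in the base locus. Each step multiplies the $M$-degree by at most $k$, and the multiplicity along $V$ by at least $h$, see \cite[Corollary 12.4]{Ful98}. The final cycle is a multiple of $V$. Therefore $h^{N-d}M^d\cdot V\leq k^{N-d}M^N$, and $M^d\cdot V\leq M^N/c$.

\medskip

\emph{Step 3.}
Let $\lambda$ be the log canonical threshold of the base ideal of $\Lambda$ at the generic point of $V$. Then $\lambda<(N-d)/h$, so $\lambda k<N-1$ and $\lambda<1$. By Bertini's theorem on a log resolution of $\Lambda$, the base component $V$ is a log canonical centre of $(Y,\lambda D)$ for general $D\in\Lambda$. With $G$ and $J$ as in Theorem \ref{thm:subadj}, we get
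$$NM|_{\overline V}-K_{\overline V}\sim_\Q(M-K_Y)|_{\overline V}+G+\big(J+(N-1-\lambda k)M|_{\overline V}\big).$$
The first summand is $\Q$-effective since $M-K_Y$ is big and $y$ is general. The last one is $\Q$-effective since it is the pushforward of a big divisor.
\end{proof}

\subsection{A Wronskian of symmetric sections}\label{subsec:bundle}

Let $X$ be a $\Q$-factorial variety of dimension $n\geq1$, let $L$ be a nef Cartier divisor and let $H$ be an ample $\Q$-divisor on $X$. Set $B=X\times X$. For a divisor $D$ on $X$, denote its two pullbacks to $B$ by $D_1$ and $D_2$, and their sum by $D_B$. Consider
$$p\colon Y:=\PS\big(\OO_B\oplus\OO_B(L_B)\big)\to B,\qquad N:=\dim Y=2n+1,$$
with the projections $p_1,p_2\colon Y\to X$. Thus $Y$ is the total space of $\OO_B(-L_B)$, with zero section $S_0$, completed by a section at infinity $S$. We have
\begin{equation}\label{eq:bundle}
S\sim S_0+L_B,\qquad S|_S\sim L_B,\qquad K_Y\sim K_B-S_0-S.
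\end{equation}
In particular $S$ is nef and $p$-ample. Hence for each positive integer $q$ the divisor
$$M:=H_B+qS$$
is ample. Its volume grows with $q$. The point of the next lemma is that its Seshadri constant does not, as long as $H$ dominates a large multiple of $L$.

\begin{lem}\label{lem:wronskian}
There is a constant $\beta$, depending only on $n$, with the following property. Assume that $L-K_X$ is nef and that $\varepsilon(H)\geq1$. If $c>\beta H^n$ is an integer such that $H-(c+q)L$ is nef, then $\varepsilon(M)<c$.
\end{lem}

\begin{proof}
Set $\theta=(3/2)^{1/N}$, $\gamma=(\theta-1)/5$ and $\beta=6/\gamma$. Suppose that $\varepsilon(M)\geq c$. Let $k$ be a sufficiently large and divisible integer, and set
$$j=ck/3\quad\text{and}\quad R=\tbinom{N+j}{N}.$$

\emph{Step 1.}
We have
$$H^0(Y,kM)=\bigoplus_{a=0}^{kq}H^0(B,kH_B+aL_B).$$
In local frames of $L$ and $kH$, an element of the $a$-th summand has the form $g(x_1,x_2)u^a$, where $u$ is the fibre coordinate on $Y\setminus S$. The exchange of the factors of $B$ lifts to an involution $\sigma$ of $Y$ and of $\OO_Y(kM)$, which preserves each summand. Near a point of the diagonal we use the same frames and coordinates on both factors, and then $\sigma$ is the substitution $(x_1,x_2,u)\mapsto(x_2,x_1,u)$.

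Let $y\in Y$ be very general, and blow up the distinct points $y$ and $\sigma(y)$, with exceptional divisors $E$ and $E'$. Both $M-cE$ and $M-cE'$ are nef. Hence $M-\frac c2(E+E')$ is nef and $M-\frac c3(E+E')$ is ample. By Serre vanishing, the $j$-jets of a section $f$ of $kM$ at $y$ and at $\sigma(y)$ can be prescribed independently. If the second jet is zero, then $f+\sigma^*f$ has the same jet at $y$ as $f$. So invariant sections realise all $j$-jets at $y$, and we can choose invariant sections
$$f_i=g_i(x_1,x_2)u^{a_i},\qquad 1\leq i\leq R,$$
each in a single summand, whose $j$-jets at $y$ form a basis.

\medskip

\emph{Step 2.}
On the smooth locus of $Y$, the bundle of $j$-jets of $\OO_Y(kM)$ has rank $R$ and is filtered with quotients $\Sym^l\Omega^1_Y\otimes\OO_Y(kM)$ for $0\leq l\leq j$. Its determinant is therefore $\OO_Y(RkM+bK_Y)$, where
$$\textstyle 0\leq b=\frac1N\sum_{|\alpha|\leq j}|\alpha|\leq Rj\leq Rkc$$
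and $\alpha$ runs over multi-indices in $N$ variables. The wedge product of the jets of $f_1,\dots,f_R$ is a nonzero section $w$ of this line bundle. Locally it is the Wronskian $\det(\partial^\alpha f_i)$. All terms in the expansion of this determinant carry the same power of $u$, so $w$ is a function of $(x_1,x_2)$ times a power of $u$. Thus, over the smooth locus of $B$,
$$\ddiv w=p^*\Theta+e_0S_0+e_1S$$
for an effective divisor $\Theta$ and integers $e_0,e_1\geq0$. Restricting divisor classes to $S$ and using \eqref{eq:bundle}, we obtain
\begin{equation}\label{eq:theta}
\Theta\sim RkH_B+bK_B+aL_B,\quad\text{where }a=Rkq-b-e_1\leq Rkq.
\end{equation}

\emph{Step 3.}
We show that for every smooth point $x\in X$,
\begin{equation}\label{eq:mult}
\mult_{(x,x)}\Theta\geq\gamma Rj.
\end{equation}
The left hand side is the order of $w$ at the point over $(x,x)$ with $u=1$. With coordinates on $X$ centred at $x$, we use the coordinates $z=x_1-x_2$, $x_1+x_2$ and $u-1$ at that point. Since the $f_i$ are invariant, their Taylor series contain only monomials of even degree in $z$.

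Fix a monomial order refining the degree. Replacing the $f_i$ by another basis of their span multiplies $w$ by a nonzero constant. By Gaussian elimination we may therefore assume that the lowest monomials of the $f_i$ are distinct. Let $d_1\leq\dots\leq d_R$ be their degrees, and list the multi-indices of length at most $j$ so that $|\alpha_1|\leq\dots\leq|\alpha_R|$. Since the lowest monomials are distinct, $d_i\geq|\alpha_i|$ for all $i$. As $j\to\infty$, the number of monomials of degree at most $\theta j$ which are even in $z$ is
$$\big(\tfrac12\theta^N+o(1)\big)R=\big(\tfrac34+o(1)\big)R.$$
So for at least $R/5$ indices $i$ we have $d_i>\theta j\geq|\alpha_i|+(\theta-1)j$. Each term in the expansion of $\det(\partial^\alpha f_i)$ has order at least $\sum d_i-\sum|\alpha_i|\geq\gamma Rj$, which proves \eqref{eq:mult}.

\medskip

\emph{Step 4.}
For very general $x$, restrict $\Theta$ to $X_{\mathrm{reg}}\times\{x\}$ and take the closure. By \eqref{eq:theta} this gives an effective divisor $\Theta_x\sim RkH+bK_X+aL$ on $X$. Now \eqref{eq:mult}, \eqref{eq:seshadri} and the assumptions yield
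$$\tfrac13\gamma Rkc\leq\mult_x\Theta_x\leq\Theta_x\cdot H^{n-1}\leq Rk\big(H+(c+q)L\big)\cdot H^{n-1}\leq2RkH^n.$$
Hence $c\leq\beta H^n$, a contradiction.
\end{proof}

\section{Achieving bigness}\label{sec:big}

In this section we prove Theorem \ref{thm:C}. We begin with varieties which are not uniruled.

\begin{pro}\label{pro:big}
Assume $(\mathrm H_n)$. Let $X$ be a smooth variety of dimension $n$ which is not uniruled, and let $L$ be a nef Cartier divisor of maximal nef dimension on $X$. Then $K_X+L$ is big.
\end{pro}

\begin{proof}
We argue by induction on $n$, the case $n\leq1$ being clear.

\medskip

\emph{Step 1.}
The divisor $K_X$ is pseudoeffective. Let $X'$, $L'$ and $m$ be given by Lemma \ref{lem:trivialMMP}, and let $D$ be a Cartier multiple of $K_{X'}+(m+1)L'$. Then $D-L'$ and $D-K_{X'}$ are nef; in particular $D$ has maximal nef dimension. If $D$ is big, then so is $K_X+(m+1)L$ by \eqref{eq:mmp}, and adding $mK_X$ shows that $K_X+L$ is big. We replace $(X,L)$ by $(X',D)$. Thus $X$ is now $\Q$-factorial, klt and not uniruled, $K_X$ is pseudoeffective, $L-K_X$ is nef, and we have to show that $L$ is big.

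Suppose that it is not. Then $\nu:=\max\{i\mid L^i\not\equiv0\}$ satisfies $1\leq\nu\leq n-1$. Choose an ample Cartier divisor $A$ with $L^\nu\cdot A^{n-\nu}>n^n$, and set $v=(L+A)^n$ and $N=2n+1$. With $\beta$ from Lemma \ref{lem:wronskian} and $\mu$ from Theorem \ref{thm:BZ}, choose successively integers
\begin{equation}\label{eq:constants}
c>\max\{\beta v,\,16^nNv^2\},\qquad q>(cN)^N,\qquad s>1+\mu^n(N+1)^nq.
\end{equation}
Note that $v<c<q$ and $c+q<s$. Define
$$H:=s^{n-\nu}L+s^{-\nu}A.$$
Since $H^n=\sum_{i\leq\nu}\binom ni s^{n(i-\nu)}L^i\cdot A^{n-i}$, we have
\begin{equation}\label{eq:H}
n^n<H^n\leq v,\qquad\text{and }H-sL\text{ is ample}.
\end{equation}
Let $\Sigma$ be a countable union of proper closed subsets of $X$ which contains the singular locus, all rational curves, all $L$-trivial curves, and all points $x$ with $\varepsilon(H,x)\neq\varepsilon(H)$.

\medskip

\emph{Step 2.}
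The induction hypothesis enters through the following claim, which is a version of the bounded-degree obstruction of \cite{Ope26b}.

\begin{claim}
Let $U$ be a variety of dimension $d>0$, and let $\varphi\colon U\to X$ be generically finite onto its image, with $\varphi(U)\not\subseteq\Sigma$. Suppose that there is a $\Q$-Cartier divisor $M_U$ on $U$ such that
$$M_U-\varphi^*H\text{ is nef},\qquad M_U^d<q,\qquad NM_U-K_U\text{ is $\Q$-effective}.$$
Then $d=n$.
\end{claim}

Assume that $d<n$, and let $\widetilde U$ be a resolution of $U$. It is not uniruled, and the pullback of $L$ to $\widetilde U$ has maximal nef dimension. So $K_{\widetilde U}+L$ is big by induction, and $|\mu(K_{\widetilde U}+L)|$ is birational by Theorem \ref{thm:BZ}. After blowing up further, the moving part $P$ of this system is free and big. Since $L$ is nef and not numerically trivial on $\widetilde U$, the integer $L\cdot P^{d-1}$ is positive. By \eqref{eq:H} the divisor $M_U-sL$ is nef, hence
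$$\frac{s-1}{\mu^{d-1}}\leq\Big(\frac1\mu P+(s-1)L\Big)^d\leq\vol\big(K_{\widetilde U}+M_U\big).$$
On the other hand, for divisible $l$ there are injections
$$H^0\big(\widetilde U,l(K_{\widetilde U}+M_U)\big)\hookrightarrow H^0\big(U,l(K_U+M_U)\big)\hookrightarrow H^0\big(U,l(N+1)M_U\big),$$
so this volume is less than $(N+1)^dq$. This contradicts \eqref{eq:constants} and proves the claim.

It follows that
\begin{equation}\label{eq:epsH}
\varepsilon(H)\geq1.
\end{equation}
Indeed, $H-K_X$ is ample and $H^n>n^n$. If $\varepsilon(H)<1$, then Lemma \ref{lem:small}, applied to $X$ and $H$ with the constant $1$, gives a subvariety $V\not\subseteq\Sigma$ of dimension $0<d<n$ with $H^d\cdot V\leq v<q$ and with $nH|_{\overline V}-K_{\overline V}$ $\Q$-effective. This contradicts the claim for $U=\overline V$ and $M_U=H|_{\overline V}$.

\medskip

\emph{Step 3.}
Let $Y$ and $M=H_B+qS$ be as in \S\ref{subsec:bundle}. By \eqref{eq:constants}, \eqref{eq:H} and \eqref{eq:epsH}, Lemma \ref{lem:wronskian} applies and gives $\varepsilon(M)<c$. Since $H_B^N=0$ on $Y$, we have
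$$M^N=qS\cdot\sum_{i=0}^{2n}M^i\cdot H_B^{2n-i}=q\sum_{i=0}^{2n}(H_B+qL_B)^i\cdot H_B^{2n-i},$$
where the last products are computed on $B$. As $H-qL$ is nef, each of them lies between $H_B^{2n}$ and $4^nH_B^{2n}$. Moreover $H_B^{2n}=\binom{2n}{n}(H^n)^2$ lies between $1$ and $4^nv^2$. Therefore
$$(cN)^N<q\leq M^N<cq.$$
The divisor $M-K_Y\sim(H-K_X)_B+(q+1)S+S_0$ is big. Hence, by Lemma \ref{lem:small}, a very general point of $Y$ lies on a subvariety $V$ of dimension $d>0$ such that $M^d\cdot V<q$ and $NM|_{\overline V}-K_{\overline V}$ is $\Q$-effective. In particular, $V$ is not contained in
$$\Sigma_Y:=S_0\cup S\cup p_1^{-1}(\Sigma)\cup p_2^{-1}(\Sigma).$$

\emph{Step 4.}
In this step we cut $V$ down to a variety which is generically finite over $X$. Let $F$ be the component, through a very general point of $\overline V$, of the fibre of $p_1\colon\overline V\to X$. Then $F$ does not map into $\Sigma_Y$. It is normal and $K_F=K_{\overline V}|_F$, so $NM|_F-K_F$ is $\Q$-effective. If $e=\dim p_1(V)$, then $H^e\cdot p_1(V)\geq1$ by \eqref{eq:seshadri} and \eqref{eq:epsH}, and thus
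$$M^{d-e}\cdot F\leq M^{d-e}\cdot H_1^e\cdot V\leq M^d\cdot V<q.$$
By the same computation, each component of a general fibre of $p_2\colon F\to X$ has $M$-degree less than $q$. Such a component maps finitely into a fibre of $p$, which is a line of $M$-degree $q$. Hence it is a point.

Set $(U,\varphi)=(\overline V,p_1)$ if $F$ is a point, and $(U,\varphi)=(F,p_2)$ otherwise. In both cases $\varphi$ is generically finite onto its image, and the claim applies with $M_U=M|_U$. So $\dim U=n$, the morphism $\varphi=p_i|_U$ is surjective, and $M^n\cdot U<q$.

\medskip

\emph{Step 5.}
Since $U$ does not map into $S_0\cup S$, the restrictions $S_0|_U$ and $S|_U$ are effective Cartier divisors. Consider the effective integral divisor
$$T:=\varphi_*(S|_U)$$
on $X$. By \eqref{eq:bundle} we have $T\sim\varphi_*(S_0|_U)+(\deg\varphi)L+\varphi_*(L_{3-i}|_U)$. As $L_{3-i}$ is nef, it follows that
\begin{equation}\label{eq:TL}
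T-L\ \text{ is pseudoeffective}.
\end{equation}
Further, $qT\cdot H^{n-1}=qS\cdot H_i^{n-1}\cdot U\leq M^n\cdot U<q$. Expanding $H^{n-1}$, we find
$$0\leq s^\nu\,T\cdot L^\nu\cdot A^{n-\nu-1}\leq T\cdot H^{n-1}<1.$$
The number $T\cdot L^\nu\cdot A^{n-\nu-1}$ is an integer, so it is zero.

Choose a rational $\delta>0$ such that $(X,\delta T)$ is klt. Since $L-K_X$ is nef,
$$(K_X+\delta T)\cdot L^\nu\cdot A^{n-\nu-1}\leq L^{\nu+1}\cdot A^{n-\nu-1}=0,$$
whereas $A\cdot L^\nu\cdot A^{n-\nu-1}>0$. Thus the pseudoeffective divisor $K_X+\delta T$ is not big. By $(\mathrm H_n)$ the pair $(X,\delta T)$ has a good model $X''$, and the fibres of its Iitaka fibration have positive dimension. The map $X''\dashrightarrow X$ is an open embedding outside a closed set of codimension at least two, and this set has codimension at least two in a general fibre. Taking complete intersections in such a fibre, we find a complete curve which avoids this set and passes through a very general point. Its image $C\subseteq X$ satisfies $(K_X+\delta T)\cdot C=0$. But $K_X+\delta(T-L)$ is pseudoeffective by \eqref{eq:TL}, hence nonnegative on $C$. Therefore $L\cdot C\leq0$, which is impossible because $L$ has maximal nef dimension.
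\end{proof}

To pass to pairs we take a cyclic cover which is not uniruled, in the spirit of \cite{DL15}, and then perturb the boundary, much as in the proof of \cite[Theorem 7.2]{LP}.

\begin{proof}[Proof of Theorem \ref{thm:C}]
We may assume that $X$ is $\Q$-factorial. Set $D=K_X+\Delta+L$. By \S\ref{subsec:models} there are a $\Q$-divisor $G\geq0$, a positive integer $r$ and a rational function $\psi$ with $r(K_X+\Delta-G)=\ddiv\psi$. The normalisation of $X$ in the field $\C(X)(\psi^{1/r})$ is unramified in codimension one outside $\Supp(\Delta+G)$. Let $W$ be a resolution of it, with the induced morphism $\rho\colon W\to X$, and write $K_W+\Delta_W=\rho^*(K_X+\Delta)$. The coefficients of $\Delta_W$ are less than $1$ by \cite[Proposition 5.20]{KM98}. Hence the integral divisor
$$G_W:=K_W-\ddiv\psi^{1/r}=\rho^*G-\Delta_W$$
is effective, and $W$ is not uniruled. By Proposition \ref{pro:big}, $G_W+l\rho^*D$ is big for divisible $l>0$. So is its pushforward to $X$. Since $\rho_*G_W$ is supported on $\Delta+G$, the divisor $\Delta+G+D$ is big. Since $D-G\sim_\Q L$ is nef, $\Delta+D$ is big as well.

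Write $\Delta+D\sim_\Q A+E$ with $A$ ample and $E\geq0$, and set $\Gamma=(1-\delta)\Delta+\delta E$ for a small rational $\delta>0$. Then $(X,\Gamma)$ is klt and
$$(1+\delta)D-(K_X+\Gamma)\sim_\Q L+\delta A$$
is ample. By the Basepoint free theorem \cite[Theorem 3.3]{KM98}, $D$ is semiample. A semiample divisor of maximal nef dimension is big.
\end{proof}

\begin{rem}\label{rem:conditional}
If the Semiampleness Conjecture is granted in dimensions at most $n$, then Theorem \ref{thm:C} has a quick proof, which condenses that of \cite[Lemma 5.2]{LP}. We may assume that $X$ is $\Q$-factorial, and it suffices to show that $K_X+\Delta+D$ is big for every nef $\Q$-divisor $D$ of maximal nef dimension. Suppose that $K_X+\Delta$ is not nef. On the extremal curves $C$ of the Cone theorem, the numbers $-D\cdot C/(K_X+\Delta)\cdot C\geq0$ have bounded denominators, so they attain a minimum $\lambda$. The divisor $D+\lambda(K_X+\Delta)$ is nef of maximal nef dimension, and we may replace $D$ by it. Now there is a $D$-trivial step of the $(K_X+\Delta)$-MMP, which we perform. After finitely many repetitions, $K_X+\Delta$ is semiample. On a very general fibre of its Iitaka fibration, $D$ is num-semiample of maximal nef dimension, hence big. So $D+a(K_X+\Delta)$ is big for $a\gg0$, and therefore for $a=1$.
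\end{rem}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:main}

The following is the statement which we prove by induction.

\begin{thm}\label{thm:induction}
In the situation of Theorem \ref{thm:A}, there are a resolution $\pi\colon W\to X$ and an effective $\Q$-divisor $E$ on $W$ such that
$$\pi^*(K_X+\Delta+tL)-E$$
is num-semiample for all rational $t\gg0$.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.

\medskip

\emph{Step 1.}
We start with a transfer principle. Suppose that the conclusion holds for a triple $(X',\Delta',L')$, with a resolution $W'$ and a divisor $E'$. Suppose also that there are a birational morphism $p\colon W\to X$ and a surjective morphism $p'\colon W\to X'$ such that
$$p^*L\equiv p'^*L'\quad\text{and}\quad p^*(K_X+\Delta)\equiv p'^*(K_{X'}+\Delta')+F,$$
where $F$ is $\Q$-Cartier and $p_*F\geq0$. Then the conclusion holds for $(X,\Delta,L)$.

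Indeed, we may assume that $W$ is smooth and that $p'$ factors through a morphism $r\colon W\to W'$. Set $E=F+r^*E'$. Then $p^*(K_X+\Delta+tL)-E$ is num-semiample for rational $t\gg0$. In particular $-E$ is $p$-nef. As $p_*E\geq0$, the Negativity lemma \cite[Lemma 3.39]{KM98} gives $E\geq0$.

The conclusion is also unchanged when $L$ is replaced by a positive multiple. Hence, after a small $\Q$-factorialisation, Lemma \ref{lem:trivialMMP} and \eqref{eq:mmp} allow us to assume that $X$ is $\Q$-factorial and that $K_X+\Delta+L$ is nef. Set
$$D:=K_X+\Delta+2L.$$

\emph{Step 2.}
If $D$ has maximal nef dimension, then it is big by Theorem \ref{thm:C}. Write $D\sim_\Q A+E$ with $A$ ample and $E\geq0$. Then $K_X+\Delta+tL-E$ is ample for $t\geq2$, and we conclude by pulling back to any resolution.

\medskip

\emph{Step 3.}
Otherwise, let $f\colon X\dashrightarrow Z$ be the map given by Theorem \ref{thm:nefred} for $D$. The nef divisors $L$ and $K_X+\Delta+L$ add up to $D$, so $L$ and $K_X+\Delta$ are numerically trivial on the general fibres of $f$. We resolve $f$, apply Lemma \ref{lem:descent} and replace $Z$ by its new model. This gives a log resolution $\pi\colon W\to X$ of $(X,\Delta)$, a morphism $g=f\circ\pi\colon W\to Z$ and a nef $\Q$-divisor $L_Z$ with $\pi^*L\equiv g^*L_Z$. Write
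$$K_W+\Delta_W=\pi^*(K_X+\Delta)+F,$$
where $(W,\Delta_W)$ is klt and $F\geq0$ is $\pi$-exceptional.

Let $A$ be a very ample divisor on $Z$, and apply Lemma \ref{lem:trivialMMP} to $(W,\Delta_W)$ and $g^*A$. All steps are $g^*A$-trivial, so they are steps over $Z$. We obtain a klt pair $(W',\Delta')$ with a morphism $g'\colon W'\to Z$ such that $K_{W'}+\Delta'+mg'^*A$ is nef. By Bertini's theorem and $(\mathrm H_n)$, the divisor
$$Q:=K_{W'}+\Delta'+(m+1)g'^*A$$
is semiample. Let $h\colon W'\to T$ be its Iitaka fibration. If $Q$ were big, then by \eqref{eq:mmp} so would be $K_X+\Delta+(m+1)\pi_*g^*A$; but this divisor is numerically trivial on the general fibres of $f$. Hence $\dim T<n$.

A curve contracted by $h$ has degree zero on $g'^*A$, since $Q-g'^*A$ is nef. Therefore $g'=\zeta\circ h$ for a morphism $\zeta\colon T\to Z$, and $K_{W'}+\Delta'$ is $\Q$-linearly equivalent to a pullback from $T$. By Theorem \ref{thm:ambro} there is a klt pair $(T,\Delta_T)$ with
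$$K_{W'}+\Delta'\sim_\Q h^*(K_T+\Delta_T).$$
The left hand side is $\Q$-effective, hence so is $K_T+\Delta_T$. By induction the theorem holds for $(T,\Delta_T,\zeta^*L_Z)$. Step 1 transfers it to $(W',\Delta',g'^*L_Z)$, then to $(W,\Delta_W,g^*L_Z)$, and finally to $(X,\Delta,L)$.
\end{proof}

\begin{cor}\label{cor:klt}
In the situation of Theorem \ref{thm:A}, for each rational $t>0$ there are a rational number $\delta>0$ and a klt pair $(X,\Gamma)$ such that
$$K_X+\Gamma\equiv(1+\delta)(K_X+\Delta+tL).$$
\end{cor}

\begin{proof}
Take $\pi\colon W\to X$ and $E$ from Theorem \ref{thm:induction}, and write $K_W+\Delta_W=\pi^*(K_X+\Delta)$. We may assume that $\Supp\Delta_W\cup\Supp E$ has simple normal crossings. Choose a rational $\delta>0$ so small that the coefficients of $\Delta_W+\delta E$ are less than $1$ and that Theorem \ref{thm:induction} applies to $t':=t(1+\delta)/\delta$. By Bertini's theorem there is a $\Q$-divisor $P\geq0$ such that
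$$E+P\equiv\pi^*(K_X+\Delta+t'L)$$
and such that $\Delta_W+\delta(E+P)$ has simple normal crossings support and coefficients less than $1$.

Klt singularities are rational, so $H^1(X,\OO_X)=H^1(W,\OO_W)$. By the exponential sequence, every element of $\Pic^0(W)$ is a pullback from $X$. A multiple of $E+P-\pi^*(K_X+\Delta+t'L)$ defines such an element. Hence $E+P=\pi^*\Theta$ for a $\Q$-Cartier divisor $\Theta\equiv K_X+\Delta+t'L$, and $\Theta=\pi_*(E+P)$ is effective. The divisor $\Gamma:=\Delta+\delta\Theta$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By \S\ref{subsec:models}, the divisor $K_X+\Delta$ and the divisors $K_X+\Gamma$ from Corollary \ref{cor:klt} are $\Q$-effective. This proves the theorem for rational $t\geq0$, and the general case follows from the convexity of the effective cone.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
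Apply Corollary \ref{cor:klt} with $t=1$. The divisor $K_X+\Gamma$ is nef, hence semiample by $(\mathrm H_n)$, and $K_X+\Delta+L\equiv\frac1{1+\delta}(K_X+\Gamma)$.
\end{proof}

\end{document}
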